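# Submodular Secretary Problems: Partition Matroids without Monotonicity, and Intersections of Laminar Matroids

Claude

*Autonomous unpublished manuscript*

## Abstract

We study matroid secretary problems with submodular valuations. Ma, Tang and Wang gave constant competitive algorithms for monotone valuations on laminar and transversal matroids, and an $O(k^2)$-competitive algorithm for the intersection of $k$ laminar matroids. We go further in two directions.

First, we drop monotonicity. On partition matroids with unit capacities, a simple polynomial-time algorithm obtains $0.295$ of the optimum for every non-negative submodular valuation. The best earlier guarantee we know is $0.28121$. On monotone valuations the same algorithm obtains the optimal fraction $1/e$.

Second, for monotone valuations on the intersection of $k$ laminar or transversal matroids, we obtain competitive ratio $k+O(\sqrt k)$.

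## 1 Introduction

In the matroid secretary problem [3], the elements of a ground set $U$ of known size $n$ arrive in uniformly random order. Each must be accepted or rejected on arrival, and the accepted set $A$ must be independent in a matroid. In the submodular version, the value of $A$ is $f(A)$ for a non-negative submodular function $f$, which can be queried only on elements that have arrived. Let $\mathrm{OPT}$ be the largest value of an independent set. An algorithm is *$C$-competitive* if $\mathbb E[f(A)]\ge \mathrm{OPT}/C$ on every instance.

For monotone $f$, Ma, Tang and Wang [16] proved ratio $211$ for laminar matroids, $95$ for transversal matroids, and $1000k(k+1)/9$ for the intersection of $k$ laminar matroids. The case of one matroid and a monotone valuation is now settled: Abdi, Banihashem, Hajiaghayi and Mittal [2] obtain the optimal ratio $e$ on every matroid. Without monotonicity they obtain $0.28121\cdot\mathrm{OPT}$, a ratio of about $3.556$. We consider the two things this leaves open in the setting of [16]: the cost of non-monotonicity, and the dependence on $k$.

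**Our contributions.** For $m\in[0,1]$, call $f$ *$m$-monotone* if $f(Y)\ge m f(X)$ whenever $X\subseteq Y$. Every non-negative function is $0$-monotone, and $1$-monotone means monotone.

**Theorem 1.** *For partition matroids with unit capacities, there is an online algorithm making $O(n^2)$ value queries such that, for every non-negative $m$-monotone submodular $f$,*
$$\mathbb E[f(A)]\ \ge\ \Big(\frac1e-0.0727\,(1-m)\Big)\mathrm{OPT}.$$
*The algorithm does not use $m$. In particular, it obtains more than $0.295\cdot \mathrm{OPT}$, and is $3.39$-competitive, for every non-negative submodular $f$.*

For $m=1$ the bound is optimal, by the classical secretary problem. For $m=0$ it is within $0.0053$ of the true performance of the algorithm (Proposition 9).

**Theorem 2.** *There is a $(k+O(\sqrt k))$-competitive algorithm for monotone submodular valuations on the intersection of $k$ matroids, each of which is laminar or transversal.*

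The algorithm of Theorem 2 solves offline instances exactly, so it is not polynomial-time. Theorem 1 improves on [2] only for the stated class of matroids. We do not extend it to all laminar matroids, and we do not determine the optimal non-monotone ratio.

The main new idea is in the proof of Theorem 1. An accepted element outside the optimum can lower the marginal values of optimal elements in two ways. It can *overlap* with them, by at most its own gain. It can also *harm* them while gaining almost nothing itself. We write $f=g+h$, where $g$ is submodular and records the harm, and $h$ records the overlap.

The overlap is paid for by the value collected while optimal elements have not yet arrived. The harm is then measured on a random set that does not depend on the algorithm's decisions. The usual sampling bound limits the total harm. A second inequality shows that some of it happens when the harmful element arrives, in which case the algorithm can avoid it by rejecting.

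**Related work.** Submodular secretary problems were introduced by Bateni et al. [4] and Gupta et al. [12]. The latter gave a constant ratio for non-monotone valuations on partition matroids. Feldman, Naor and Schwartz [9] studied monotone valuations on partition matroids. Our first algorithm follows their rule of comparing current marginal values within a part, with a different threshold, one extra coin and a sign test.

Feldman and Zenklusen [11] reduced the submodular problem to the linear one; see also Joyce [13]. The linear problem was recently solved with the optimal ratio $e$ [1], combining work of Singla, of Huang, and of Abdi et al. For linear valuations on $k$ arbitrary matroids, [1] gives ratio $8k^2(k+1)$, building on [10].

Replacing an online algorithm by an offline simulation goes back to [6, 15, 16]. The parameter $m$ is the monotonicity ratio studied in [17]. The proof of Theorem 2 combines the backward analysis of Kesselheim and Tönnis [14] with a forbidden-set argument in the style of Soto, Turkieltaub and Verdugo [18]. The additional observation is that, on a short time window, constraints of capacity at least two are negligible.

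**Structure.** Section 2 gives preliminaries and the first algorithm. Section 3 studies a stochastic process on a single part. Section 4 proves Theorem 1, Section 5 proves Theorem 2, and Section 6 concludes.

## 2 Preliminaries

### 2.1 Matroids

A *partition matroid with unit capacities* is given by a partition of $U$ into parts $U_1,U_2,\dots$. A set is independent if it has at most one element in each part. The part of an element is revealed on arrival.

A *laminar matroid* is given by a family of sets, any two of which are nested or disjoint, with capacities $\mu(B)$. A set $X$ is independent if $|X\cap B|\le\mu(B)$ for every $B$ in the family.

A *transversal matroid* is given by a bipartite graph with left side $U$. A set is independent if it can be matched into the right side. The neighbours of an element are revealed on arrival.

### 2.2 Submodular functions

We write $X+u=X\cup\{u\}$, $f_X(Y)=f(X\cup Y)-f(X)$, $f_X(u)=f_X(\{u\})$ and $z^+=\max\{z,0\}$. Submodularity means that $f_X(Y)\ge f_{X'}(Y)$ whenever $X\subseteq X'$ and $Y\cap X'=\emptyset$. We use two known facts about a submodular function $\phi$.

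* **(F1)** [8] If $Y$ contains each element of $X$ independently with probability $q$, then $\mathbb E\,\phi(Y)\ge q\,\phi(X)+(1-q)\phi(\emptyset)$.
* **(F2)** [5] If $\phi\ge0$ and the random set $Y$ contains each element with probability at most $q$, with arbitrary correlations, then $\mathbb E\,\phi(Y)\ge(1-q)\phi(\emptyset)$.

### 2.3 The algorithm and its simulation

The algorithm draws $n$ uniform numbers in $[0,1]$, sorts them, and uses them as arrival times. Thus the elements have independent uniform arrival times. Let $S_t$ be the set of elements that have arrived by time $t$.

The *best* element of a set is the one with the largest marginal value $f_A(\cdot)$ for the current $A$. Ties are broken by a fixed order that is independent of the arrival times. Until the end of Section 4, let $\tau=1/e$.

> **ONLINE.** Initially $A=\emptyset$ and every part is open. When $u\in U_i$ arrives at a time $t>\tau$ and $U_i$ is open:
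> 1. If $u$ is the first element of $U_i$ to arrive, close $U_i$ with probability $1-\tau/t$.
> 2. If $U_i$ is still open and $u$ is the best element of $U_i\cap S_t$, close $U_i$, and accept $u$ if $f_A(u)>0$.
>
> Reject in all other cases.

The output is independent, and each arrival needs $O(n)$ value queries. We analyse the following offline process instead.

> **SIMULATE.** Draw the arrival times. Independently, give each part a closing time $\rho_i\in(\tau,1]\cup\{\infty\}$ with $\Pr[\rho_i>t]=\tau/t$ for $t\in[\tau,1]$. Start with $A=\emptyset$ and process the finite closing times in increasing order. At time $\rho_i$, let $X_i=U_i\cap S_{\rho_i}$. If $X_i$ is non-empty and its best element has positive marginal value, add that element to $A$.

**Lemma 3.** *The outputs of ONLINE and SIMULATE have the same distribution.*

## 3 A simple stochastic process

To prove Lemma 3, we first consider one part $W$ in isolation. Fix a deterministic linear order $\succ_t$ on $W$ for each time $t$, piecewise constant in $t$. Give $W$ an independent clock that has not rung by time $t\in[\tau,1]$ with probability $\tau/t$. The part closes at the first time $t>\tau$ at which one of the following happens:

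* the clock rings while $W\cap S_t=\emptyset$;
* the arriving element is the $\succ_t$-largest element of $W\cap S_t$.

Step 1 of ONLINE is exactly a test of whether this clock has already rung. The *outcome* is $(\rho,X)$, where $\rho$ is the closing time and $X=W\cap S_\rho$. If the part never closes, the outcome is just $\rho=\infty$.

**Proposition 4.** *Whatever the orders $\succ_t$ are, the density of the outcome $(t,X)$, for $t\in(\tau,1)$, is*
$$\frac{\tau}{t^2}\cdot t^{|X|}(1-t)^{|W|-|X|}.$$

*Proof.* Write the probability that $W$ is open at time $t$ and $W\cap S_t=X$ as $\pi_X(t)(1-t)^{|W|-|X|}$. We show by induction on $|X|$ that $\pi_X(t)=\tau t^{|X|-1}$ for $t\ge\tau$.

For $X=\emptyset$ this is the law of the clock. For $X\neq\emptyset$, the part stays open at the last arrival in $X$ exactly when that element is not the largest. By the induction hypothesis,
$$\pi_X(t)=\tau^{|X|}+\int_\tau^t(|X|-1)\,\tau v^{|X|-2}\,dv=\tau t^{|X|-1}.$$

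An outcome $(t,X)$ with $X\ne\emptyset$ occurs when the $\succ_t$-largest element $u$ of $X$ arrives at time $t$ at an open part whose earlier arrivals are $X\setminus\{u\}$. Its density is $\pi_{X\setminus\{u\}}(t)(1-t)^{|W|-|X|}$, as claimed. For $X=\emptyset$, the clock has density $\tau/t^2$, and no element has arrived with probability $(1-t)^{|W|}$. ∎

*Proof of Lemma 3.* In both algorithms, the accepted set is the same function of the outcomes $(\rho_i,X_i)$. Prescribe an outcome for every part, with distinct finite closing times. This determines the accepted set just before each time $t$, and hence an order $\succ_t$ on each part.

By induction over time, ONLINE produces the prescribed outcomes if and only if every part, run in isolation with these orders, produces its prescribed outcome. Different parts use independent arrival times and clocks. So the joint density is the product of the densities in Proposition 4, with a factor $\tau$ for each part that never closes. This is also the joint density in SIMULATE. ∎

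## 4 Partition matroid

We now work with SIMULATE. Fix an optimal set $O$ and normalise $f(O)=1$; the case $\mathrm{OPT}=0$ is trivial. Number the parts so that $O=\{o_1,\dots,o_r\}$ with $o_i\in U_i$, and let $O_{<i}=\{o_1,\dots,o_{i-1}\}$.

Given all outcomes before time $s$, each open part closes at rate $1/s$, and each of its elements lies in $S_s$ independently with probability $s$. All derivatives below follow from this observation.

### 4.1 Separating overlap from harm

Call $Z$ *admissible* for $X$ if $X\cap O\subseteq Z\subseteq X$. Define
$$g(X)=\min\{f(Z): Z\text{ admissible for }X\},\qquad h(X)=f(X)-g(X)\ge0 .$$
These functions are used only in the analysis. Part (a) of the next lemma is the standard fact that partial minimisation preserves submodularity.

**Lemma 5.**

(a) *The function $g$ is non-negative and submodular. It equals $f$ on subsets of $O$, and it does not increase when an element outside $O$ is added.*

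(b) *For $o\in O\setminus X$, we have $h(X+o)\le h(X)$.*

(c) *For $b\notin O\cup X$, we have $h(X+b)\le h(X)+f_X(b)^+$.*

*Proof.* (a) If $Z_1,Z_2$ are minimisers for $X_1,X_2$, then $Z_1\cup Z_2$ is admissible for $X_1\cup X_2$, and $Z_1\cap Z_2$ is admissible for $X_1\cap X_2$. Submodularity of $g$ therefore follows from that of $f$. The other claims are immediate.

(b) and (c). Let $u\notin X$, and let $Z$ be a minimiser for $X+u$. If $u\in Z$, which always holds when $u\in O$, then $Z\setminus\{u\}$ is admissible for $X$. By submodularity,
$$h(X+u)=f(X+u)-f(Z)\le f(X)-f(Z\setminus\{u\})\le h(X).$$
If $u\notin Z$, then $Z$ is admissible for $X$, so $h(X+u)=f(X)+f_X(u)-f(Z)\le h(X)+f_X(u)$. ∎

For $s\in[\tau,1]$, let $A_s$ be the accepted set at time $s$, and put
$$R_s=\bigcup_{i:\,\rho_i\le s}X_i,\qquad C_s=A_s\cup(R_s\cap O),\qquad P_s=\{o_i\in S_s:\rho_i>s\}.$$
Then $A_s\subseteq C_s\subseteq R_s$ and $P_s\cap R_s=\emptyset$. We drop the index $s$ when it is clear.

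The set $R$ does not depend on $f$, and its intersections with different parts are independent. Each element lies in $R$ with probability
$$\theta=\theta(s)=\int_\tau^s\frac{\tau}{v^2}\,v\,dv=\tau\ln\frac s\tau .$$
The event $o_i\in P$ has probability $(\tau/s)\cdot s=\tau$ and is independent of $R^i:=R\setminus U_i$. Define
$$\Gamma=\mathbb E\,g(R),\qquad \alpha=\sum_{i\le r}\mathbb E\,g_{R^i}(o_i),\qquad \chi=\sum_{i\le r}\mathbb E\,g_{R^i\cup O_{<i}}(o_i).$$
These are functions of $s$, and $\alpha\ge\chi$ by submodularity.

### 4.2 Paying for the overlap

**Lemma 6.**
$$\mathbb E[f(A_1)]\ \ge\ f(\emptyset)+\int_\tau^1\frac\tau s\,\big[(1-s)\,\alpha+s\,\chi\big]\,ds .$$

*Proof.* For an open part $U_i$, let $\beta_i$ be the largest value of $f_A(b)^+$ over $b\in(U_i\cap S_s)\setminus O$, or $0$ if there is no such $b$. Put
$$V=\mathbb E f(A),\quad H=\mathbb E\,h(C),\quad \beta=\mathbb E\sum_{i\text{ open}}\beta_i,\quad d=\mathbb E\sum_{o\in P}\big(h(C)-h(C+o)\big).$$

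Suppose $U_i$ closes at time $s$. The gain is at least $f_A(o_i)$ if $o_i$ has arrived, and at least $\beta_i$ otherwise. While $U_i$ is open, the element $o_i$ is absent with probability $1-s$, independently of $\beta_i$. A part with no element of $O$ gains $\beta_i$ in any case. Since $A\subseteq C$,
$$sV'\ \ge\ \mathbb E\sum_{o\in P}f_C(o)+(1-s)\beta. \tag{1}$$

At the same closing, $C$ first receives $o_i$, if it has arrived. It then receives the accepted element, if there is one outside $O$. By Lemma 5(c) and submodularity, the second step raises $h$ by at most $\beta_i$. Hence
$$sH'\le\beta-d. \tag{2}$$

We bound the sum in (1) in two ways. First, $f_C(o)=g_C(o)-(h(C)-h(C+o))$ and $g_C(o)\ge g_R(o)$. On the event $o_i\in P$ we have $R=R^i$. Therefore
$$\mathbb E\sum_{o\in P}f_C(o)\ \ge\ \tau\alpha-d. \tag{3}$$

Second, submodularity and $h\geq0$ give
$$\sum_{o\in P}f_C(o)\ \ge\ f_C(P)\ \ge\ g_C(P)-h(C)\ \ge\ \sum_{o_i\in P}g_{R\cup O_{<i}}(o_i)-h(C).$$
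Taking expectations,
$$\mathbb E\sum_{o\in P}f_C(o)\ \ge\ \tau\chi-H. \tag{4}$$

Substitute $1-s$ times (3) plus $s$ times (4) into (1), and then apply (2):
$$V'\ \ge\ \frac\tau s\big[(1-s)\alpha+s\chi\big]+(1-s)\frac{\beta-d}{s}-H\ \ge\ \frac\tau s\big[(1-s)\alpha+s\chi\big]+\big((1-s)H\big)'.$$
The function $(1-s)H$ vanishes at $s=1$. It also vanishes at $s=\tau$, since $h(\emptyset)=0$. Integrating proves the lemma. ∎

### 4.3 Bounding the harm

The remaining quantities concern only $g$ and $R$. The first bound is the usual consequence of non-negativity.

**Lemma 7.** $(1-\theta)\,\chi\ \ge\ 1-(1-m)\theta-\Gamma.$

*Proof.* Every set admissible for $O\cup Y$ contains $O$. So $Y\mapsto g(O\cup Y)-m$ is non-negative and submodular, with value $1-m$ at $\emptyset$. By (F2), $\mathbb E\,g(O\cup R)\ge1-(1-m)\theta$.

On the other hand, submodularity gives
$$g(O\cup R)-g(R)=\sum_{i:\,o_i\notin R}g_{R\cup O_{<i}}(o_i)\le\sum_{i:\,o_i\notin R}g_{R^i\cup O_{<i}}(o_i).$$
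The event $o_i\notin R$ has probability $1-\theta$ and is independent of $R^i$. So the right side has expectation $(1-\theta)\chi$. ∎

The second bound says that if harm has made $\Gamma$ small, then $\Gamma$ is also being lowered at the current time by elements outside $O$. That loss does not appear in $\alpha$.

**Lemma 8.** *There is a function $D\ge0$ such that*
$$\Gamma'=\frac\tau s\,(\alpha-D)\qquad\text{and}\qquad \theta D\ge\theta-\Gamma .$$

*Proof.* Fix $s$. For each part $U_i$ and each $v\le s$, put
$$Y_i(v)=(U_i\cap S_v)\setminus O,\qquad K_i(v)=R_s^i\cup(U_i\cap S_v\cap O),\qquad D_i(v)=-g_{K_i(v)}\big(Y_i(v)\big).$$
By Lemma 5(a), $D_i(v)\ge0$. Define $D=\frac1s\sum_i\mathbb E D_i(s)$.

Part $i$ closes at time $s$ with density $\tau/s^2$. When it does, $R$ receives $o_i$ if that element exists and has arrived, and then receives $Y_i(s)$. Thus $\Gamma'=\frac{\tau}{s^2}(s\alpha-sD)$, which is the first claim.

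Next we compare $D_i(v)$ with $D_i(s)$. Since $K_i(v)\subseteq K_i(s)$, submodularity gives $D_i(v)\le-g_{K_i(s)}(Y_i(v))$. Given $R_s^i$ and $U_i\cap S_s$, the set $Y_i(v)$ contains each element of $Y_i(s)$ independently with probability $v/s$. By (F1),
$$\mathbb E D_i(v)\le\frac vs\,\mathbb E D_i(s).$$

Submodularity also gives
$$g(R\cap O)-g(R)\ \le\ \sum_{i:\,\rho_i\le s}\Big(g\big(R\setminus Y_i(\rho_i)\big)-g(R)\Big)=\sum_{i:\,\rho_i\le s}D_i(\rho_i).$$
The closing time $\rho_i$ is independent of $R_s^i$ and of the arrival times. So the expectation of the right side is at most
$$\sum_i\int_\tau^s\frac{\tau}{v^2}\cdot\frac vs\,\mathbb E D_i(s)\,dv=\theta D .$$

Finally, the elements of $O$ lie in $R$ independently, each with probability $\theta$. By (F1), $\mathbb E\,g(R\cap O)=\mathbb E f(R\cap O)\ge\theta$. This proves the second claim. ∎

### 4.4 Proof of Theorem 1

Use $\theta$ as the variable. It runs from $0$ to $\tau$, with $d\theta=(\tau/s)\,ds$ and $s=e^{e\theta-1}$. From now on, primes denote derivatives in $\theta$. Put $\Delta=\Gamma-\theta$, so that $\Delta(0)=f(\emptyset)$. Lemmas 7 and 8 become
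$$\alpha=1+\Delta'+D,\qquad D\ge0,\qquad \theta D\ge-\Delta,\qquad \chi\ge1-\frac{\Delta+(1-m)\theta}{1-\theta}. \tag{5}$$

**Combining the inequalities.** Suppose that $\psi$ is continuous and piecewise smooth on $[0,\tau]$, with $\psi(\tau)=0$ and $0\le\psi\le1-s$. Suppose also that
$$\nu:=-\psi'-\frac{1-\psi}{1-\theta}\qquad\text{satisfies}\qquad 0\le\nu\theta\le\psi. \tag{6}$$
Then $\psi D\ge\nu\theta D\ge-\nu\Delta$. Using $\alpha\ge\chi$ and (5), we obtain
$$(1-s)\alpha+s\chi\ \ge\ \psi\alpha+(1-\psi)\chi\ \ge\ 1+(\psi\Delta)'-(1-m)\frac{(1-\psi)\theta}{1-\theta}.$$
The middle term integrates to $-\psi(0)f(\emptyset)\ge-f(\emptyset)$. Lemma 6 therefore gives
$$\mathbb E[f(A_1)]\ge\frac1e-(1-m)\Lambda,\qquad\text{where }\ \Lambda=\int_0^\tau\frac{(1-\psi)\theta}{1-\theta}\,d\theta. \tag{7}$$

**Choosing $\psi$.** Let $c=0.15$ and $I(\theta)=(\tau^2-\theta^2)/2$. Define
$$\psi=\begin{cases}1-s-\varepsilon, & 0\le\theta\le c,\\[4pt] \dfrac{I(\theta)}{\theta(1-\theta)}, & c\le\theta\le\tau,\end{cases}$$
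where $\varepsilon$ makes $\psi$ continuous. At $\theta=c$ we have $s=0.55307\ldots$ and $\psi=0.44249\ldots$, so $0<\varepsilon<0.0045$.

On $[0,c]$ we have $0.44<\psi\le1-s$ and $\nu=es-(s+\varepsilon)/(1-\theta)$. This value of $\nu$ is positive, and $\nu\theta\le0.15\cdot e\cdot0.554<0.23$. So (6) holds.

On $[c,\tau]$, differentiating $\psi\,\theta(1-\theta)=I$ gives $\nu\theta=\psi$, so (6) holds again. The requirement $\psi\le1-s$ is equivalent, for $\theta<\tau$, to
$$\frac{1-e^{-e(\tau-\theta)}}{\tau-\theta}\cdot\frac{\theta(1-\theta)}{\tau+\theta}\ \ge\ \frac12 .$$
The first factor increases with $\theta$ and exceeds $2.05$ at $\theta=c$. The second equals $1+\tau-\theta-\tau(1+\tau)/(\tau+\theta)$, so it is concave, and it exceeds $0.246$ at both endpoints. The product therefore exceeds $0.504$.

**Evaluating $\Lambda$.** On $[c,\tau]$, the integrand in (7) is the derivative of $-I/(1-\theta)$. This interval contributes $I(c)/(1-c)<0.06638$.

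On $[0,c]$, convexity of $s$ gives $1-\psi=s+\varepsilon\le0.3724+1.235\,\theta$. Also
$$\int_0^c\frac{\theta}{1-\theta}\,d\theta<0.01252,\qquad\int_0^c\frac{\theta^2}{1-\theta}\,d\theta<0.00127 .$$
So this interval contributes less than $0.00624$. Hence $\Lambda<0.0727$. Together with (7) and Lemma 3, this proves Theorem 1. ∎

There is little room to improve the analysis of this algorithm.

**Proposition 9.** *The worst-case guarantee of ONLINE is at most $\big(\frac1e-\frac1{2e^2}\big)\mathrm{OPT}<0.3003\cdot\mathrm{OPT}$.*

*Proof.* Take two singleton parts $\{u\}$ and $\{v\}$. Let $f(\{u\})=1$, $f(\{v\})=\eta>0$ and $f(\emptyset)=f(\{u,v\})=0$. This function is non-negative and submodular.

Each of the two elements enters $R$ independently with probability $\tau$. Only the first to enter is accepted. By symmetry, $u$ is accepted with probability $\tau-\tau^2/2$. Now let $\eta\to0$. ∎

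## 5 The intersection of laminar and transversal matroids

In this section $f$ is monotone, and a set is *feasible* if it is independent in all $k$ matroids. Subtracting $f(\emptyset)$ and rescaling, we may assume $f(\emptyset)=0$ and $\mathrm{OPT}=1$. For $k\ge2$, set
$$\delta=\frac{\ln k}{2k},\qquad \tau=e^{-\delta}.$$

For each $S\subseteq U$, fix a most valuable feasible set $X(S)\subseteq S$. In each transversal matroid, also fix a matching of $X(S)$. These choices depend on the set $S$ only, not on its arrival order.

> An element $u$ arriving at a time $t>\tau$ is *proposed* if $u\in X(S_t)$. It then *claims* its matched vertex in each transversal matroid. Accept a proposed element unless an earlier proposal claimed one of the same vertices, or some laminar set $B\ni u$ already contains $\mu(B)$ earlier proposals.

The accepted set is feasible by construction.

**Lemma 10.** *Condition on $S_t$, on an element $u\in X(S_t)$ arriving at time $t>\tau$, and on all later arrivals. Then $u$ is accepted with probability at least*
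$$\pi(t)=(\tau/t)^k-15k\delta^2 .$$

*Proof.* Reveal the earlier arrivals in reverse order. Going backward through time $v$, each remaining element is removed at rate $1/v$. Consider any rule that specifies at most $j$ elements of each set $S$. The number of times $v\in(\tau,t)$ at which the arriving element is among those specified for $S_v$ is then stochastically dominated by a Poisson variable of mean $j\ln(t/\tau)$.

In a laminar matroid, the sets containing $u$ form a chain. Among those with the same capacity, only the largest matters. So at most $k$ elements of any $X(S)$ are matched to a vertex claimed by $u$, or share a laminar set of capacity one with $u$. With probability at least $(\tau/t)^k$, no such element was proposed earlier.

A set of capacity $j\ge2$ receives at least $j$ earlier proposals with probability at most $(j\delta)^j/j!\le(e\delta)^j$. Since $e\delta\le1/2$, these probabilities sum to at most $2e^2\delta^2<15\delta^2$ in each matroid. A union bound completes the proof. ∎

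*Proof of Theorem 2.* Let $L_t$ be the set of elements proposed after time $t$, and define
$$\gamma(t)=\frac1t\,\mathbb E\sum_{u\in X(S_t)}f_{L_t}(u)\ \ge0,\qquad F=\mathbb E f(L_\tau)=\int_\tau^1\gamma(t)\,dt .$$
The last equality follows by adding the proposals in reverse order. Here we use that, given $S_t$, each of its elements arrives at time $t$ with density $1/t$.

Add the accepted elements in reverse order as well. By submodularity, an element $u$ accepted at time $t$ contributes at least $f_{L_t}(u)$. The set $L_t$ is determined by the conditioning in Lemma 10, so
$$\mathbb E f(A)\ge\int_\tau^1\pi(t)\gamma(t)\,dt .$$

By (F1), $\mathbb E f(X(S_t))\ge t$. By submodularity and monotonicity, $\sum_{u\in X(S_t)}f_{L_t}(u)\ge f(X(S_t))-f(L_\tau)$. Hence $\gamma(t)\ge1-F/\tau$.

Since $\tau^k=k^{-1/2}$, for large $k$ we have $\pi(t)\ge1/(2\sqrt k)$ on all of $[\tau,1]$. If $F\ge2/\sqrt k$, this already gives $\mathbb E f(A)\ge1/k$. Otherwise,
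$$\mathbb E f(A)\ \ge\ \Big(1-\frac{2}{\tau\sqrt k}\Big)\Big(\frac{\tau-\tau^k}{k-1}-15k\delta^3\Big)=\frac{1-O(k^{-1/2})}{k}.$$

This proves the theorem for all $k$ above an absolute constant. For smaller $k$, repeat one of the matroids until that constant is reached. ∎

## 6 Conclusion

On partition matroids with unit capacities, one algorithm obtains the optimal fraction $1/e$ for monotone valuations and $0.295$ for all non-negative submodular valuations. For monotone valuations on $k$ laminar or transversal matroids, the quadratic ratio of [16] drops to $k+O(\sqrt k)$.

We leave open the optimal ratio without monotonicity, and whether ONLINE attains the bound of Proposition 9. We also leave open the extension of Theorem 1 to larger capacities and to general matroids. Our proof of (1) uses that, while a part is open, the arrival of its optimal element is independent of everything accepted so far. In a component of rank two or more, an acceptance can reveal that a competing element has not yet arrived, and this independence fails.
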